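\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\del}{\partial}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\begin{document}
\title[The stochastic-Lagrangian particle system past shocks]{Well-posedness by noise for diagonal hyperbolic systems, and the stochastic-Lagrangian particle system past shocks}
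\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iyer and Mattingly approximated a viscous fluid by the average of $N$ inviscid copies, each translated by its own Wiener process. For the Burgers equation their system forms shocks. They asked how to continue it past the shocks, and how it then behaves as $N\to\infty$ and as $t\to\infty$. We answer all three questions.

The first answer is a case of a general theorem. Under an arbitrarily small noise that translates the components relative to one another, \emph{every} diagonal quasilinear system in one space dimension is globally well posed for periodic data of arbitrarily large total variation. No strict hyperbolicity, conservation form, genuine nonlinearity or monotonicity is assumed. The result holds path by path, and is false without noise. We then show that the particle system converges to the viscous Burgers equation at the optimal rate $N^{-1/2}$ uniformly in time, and at an algebraic rate uniformly in both time and viscosity. For fixed $N$ it dissipates all its energy, at the exact rate $t^{-2}$, and is asymptotic to a sum of $N$ sawtooth waves carried by the Wiener processes.
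\end{abstract}
\maketitle

\section{Introduction}

The viscous Burgers equation
\begin{equation}\label{eBurgers}
\del_t u+u\,\del_x u-\nu\,\del_x^2u=0
\end{equation}
is the simplest model of the competition between transport and viscosity in a fluid. Like the Navier-Stokes equations, it can be solved by adding Brownian motion to the inviscid particle trajectories and taking an expected value \cite{CI}. Iyer and Mattingly \cite{IM} replaced this expected value by an average over $N$ stochastic flows, in order to see how dissipation arises from averaging. For \eqref{eBurgers} their construction gives the system
\begin{equation}\label{eParticle}
du^i+\bar u\,\del_xu^i\,dt+\sqrt{2\nu}\,\del_xu^i\circ dW^i=0,\qquad \bar u=\frac1N\sum_{j=1}^Nu^j,
\end{equation}
where $W^1,\dots,W^N$ are independent Wiener processes and every $u^i$ starts from $u_0$.

Their simulations indicated that \eqref{eParticle} forms shocks however large $N$ is. They raised the problem of continuing it by some analogue of entropy solutions, and of finding its behaviour as $N\to\infty$ and as $t\to\infty$. Iyer and Novikov \cite{IN} proved that shocks do form, and avoided them by changing the system: all copies are frequently reset to their average (see also \cite{NS}). As far as we know, the original problem has remained open.

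The difficulty is that the drift in \eqref{eParticle} lies outside the theory of hyperbolic systems. The equations are not in conservation form, so $\bar u\,\del_xu^i$ is ambiguous at a jump \cite{DLM}. All $N$ characteristic speeds coincide, and the data are large. Without noise, even smooth solutions fail to depend on their data in an $L^1$-stable way (Section~\ref{sSystem}).

We show that the noise removes all of these obstructions, and does so for every system of the form
\begin{equation}\label{eGeneral}
du^i+\lambda^i(u^1,\dots,u^N)\,\del_xu^i\,dt+\del_xu^i\circ dw^i=0,\qquad i=1,\dots,N.
\end{equation}
Suppose the differences $w^i-w^j$ are typical Brownian paths. Then for all smooth $\lambda^i$ and all data of bounded variation, \eqref{eGeneral} has a unique global entropy solution (Theorem~\ref{tMain}). This solution is Lipschitz in $L^1$ as a function of the data. It is also the limit of viscous approximations, whatever the ratios between the $N$ viscosities. The exceptional set of paths depends neither on the equation nor on the data, and one scalar Wiener process, with $w^i=\sigma_iW$ and distinct $\sigma_i$, is enough.

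The mechanism is the following. In the deterministic theory, strict hyperbolicity makes waves of different families cross quickly. A Brownian path crosses every Lipschitz curve quickly, in the sense that its local time along the curve is bounded. Moreover this bound is small on short time intervals, which is not true of a crossing at constant speed. This smallness takes the place of small total variation.

For the particle system we then determine both limits. As $N\to\infty$ we have (Theorem~\ref{tN})
\[
\sup_{t\ge0}\E\|\bar u_t-u_t\|_{L^2}^2\le \frac{C_\nu}{N},\qquad
\sup_{0<\nu\le1}\,\sup_{t\ge0}\E\|\bar u_t-u_t\|_{L^2}^2\le \frac{C}{N^{1/3}}.
\]
As $t\to\infty$, with $N$ fixed and $u_0\ne0$ of mean zero, we have almost surely (Theorem~\ref{tT})
\[
\bar u_t(x)=\frac1t\sum_{i=1}^NS^i\bigl(x-\sqrt{2\nu}\,W^i_t\bigr)+o\Bigl(\frac1t\Bigr)\quad\text{in }L^2,
\]
where the $S^i$ are non-zero random sawtooth functions. For shear flows, the Navier-Stokes system of \cite{IM} keeps a fraction $1/N$ of its energy forever. Here the energy that averaging fails to remove is eventually removed by shocks.\medskip

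We briefly compare Theorem~\ref{tMain} with earlier work. Deterministic well-posedness is known for strictly hyperbolic systems with small total variation \cite{BLY,BB}. For large data it is known for strictly hyperbolic Temple systems \cite{BaB}, and for strictly hyperbolic diagonal systems with monotone data \cite{EM,JR}. Our stability proof follows the principle, central to \cite{BLY,BB}, that the growth of the $L^1$ distance is controlled by transversal wave interactions.

Regularization by transport noise was discovered for linear equations in \cite{FGP}. That paper also notes that a spatially constant noise cannot help the scalar Burgers equation, since a translation removes it. Later results treat scalar conservation laws with a prescribed rough coefficient \cite{GM} and triangular systems \cite{Ol}. We know of no earlier result of this kind for fully coupled systems with shocks. The idea of fixing a typical path and arguing deterministically comes from \cite{Da,CG}, and the boundedness of Brownian local time over all Lipschitz curves is due to Bass and Burdzy \cite{BBu}.

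Our results are one dimensional, and do not decide the long time behaviour of the Navier-Stokes particle system for non-shear data. Uniqueness is proved among solutions whose variation travels at bounded speed (Definition~\ref{dTame}). This is the class in which we give the equation its meaning, and it contains all classical solutions and all vanishing viscosity limits.

\section{The particle system}\label{sSystem}

In this section we define entropy solutions of \eqref{eGeneral}. We work on $\T=\R/\Z$, and a subscript $t$ denotes evaluation at time $t$. Functions of bounded variation are taken right continuous. We write $\TV(f)=|\del_xf|(\T)$, $\ran f=[\inf f,\sup f]$ and $\osc f=\sup f-\inf f$. By $\rho_\delta$ we denote a standard even mollifier.

The particle system of \cite{IM,IN} is
\[
dX^i_t=\bar u_t(X^i_t)\,dt+\sqrt{2\nu}\,dW^i_t,\qquad X^i_0(x)=x,\qquad u^i_t=u_0\circ(X^i_t)^{-1}.
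\]
While the $X^i_t$ are diffeomorphisms this is \eqref{eParticle}, which is \eqref{eGeneral} with $\lambda^i=\bar u$ and $w^i=\sqrt{2\nu}\,W^i$.

Now let $\lambda^i\in C^\infty(\R^N)$ be arbitrary, and let $w^1,\dots,w^N$ be continuous paths starting at $0$. We view each component in its own frame, setting
\[
U^i_t(x)=u^i_t(x+w^i_t),\qquad w^{ij}=w^i-w^j,\qquad (\tau^{ij}f)(x)=f(x+w^{ij}_t).
\]
The translation $\tau^{ij}$ acts on measures as well. Then \eqref{eGeneral} becomes
\begin{equation}\label{eFrame}
\del_tU^i+a^i(t,x,U^i)\,\del_xU^i=0,\qquad
a^i(t,x,v)=\lambda^i(\tau^{i1}U^1,\dots,v,\dots,\tau^{iN}U^N),
\end{equation}
with $v$ in the $i^\text{th}$ place. No stochastic integral remains. We need only one property of the paths.

\begin{definition}
For a continuous path $w$ and an interval $I$, let $K_w(I,\Lambda)$ be the least $K\in[0,\infty]$ such that
\[
\int_If(w_t+\gamma_t)\,dt\le K\int_\T f
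\]
for all Borel $f\colon\T\to[0,\infty)$ and all $\Lambda$-Lipschitz curves $\gamma$. We call $w$ \emph{transversal} if, for all $\Lambda$ and $T$, $K_w(I,\Lambda)\to0$ as $|I|\to0$, uniformly over $I\subset[0,T]$.
\end{definition}

By subadditivity, $K_w(I,\Lambda)$ is then finite for every bounded $I$.

\begin{proposition}\label{pTransversal}
Almost every path of a Brownian motion of positive variance is transversal.
\end{proposition}

Proposition~\ref{pTransversal} is proved in Appendix~\ref{aLocalTime}. From now on we assume that $w^{ij}$ is transversal whenever $i\ne j$.

\begin{definition}\label{dTame}
A function $U\in C([0,T];L^1(\T))$ is \emph{tame} if, for some $\Lambda$, there is a finite measure $\pi$ on $\Lambda$-Lipschitz curves such that
\begin{equation}\label{eTame}
|\del_xU_t|\le\mu_t:=\int\delta_{\xi_t}\,\pi(d\xi)\qquad\text{for all }t\in[0,T].
\end{equation}
\end{definition}

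Functions that are uniformly Lipschitz in $x$ are tame, as one sees using constant curves. The condition plays a role similar to that of tame variation in the deterministic uniqueness theory \cite{BL}.

\begin{lemma}\label{lAtoms}
Let $\mu,\mu'$ be of the form \eqref{eTame} and $i\ne j$. Then for almost every $t$ the measures $\mu_t$ and $\tau^{ij}\mu'_t$ have no common atom.
\end{lemma}

\begin{proof}
By Fubini's theorem,
\[
\int_0^T\mu_t\otimes\mu'_t\{(x,y):x+w^{ij}_t=y\}\,dt=\iint\bigl|\{t:w^{ij}_t+\xi_t-\xi'_t\in\Z\}\bigr|\,\pi(d\xi)\,\pi'(d\xi').
\]
The integrand on the right vanishes by transversality.
\end{proof}

So two different tame components jump at the same place only for a null set of times. For almost every $t$, the coefficient $a^i$ is therefore continuous at $|\del_xU^i_t|$-almost every $x$, and the products below are unambiguous. For $\chi=\one_{\{U(t,x)>v\}}$ we will use the coarea formula $\int|\del_x\chi|\,dv=|\del_xU|$.

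\begin{definition}
Let $U\in C([0,T];L^1)$ have uniformly bounded variation. Let $a(t,x,v)$ be locally bounded and, for almost every $t$, continuous in $(x,v)$ at $|\del_xU_t|$-almost every $x$. We call $U$ an \emph{entropy solution with coefficient $a$} if
\begin{equation}\label{eEntropy}
\del_t\eta(U)+\int\eta'(v)\,a(t,x,v)\,\del_x\chi\,dv\le0
\end{equation}
in the sense of distributions, for all smooth convex $\eta$. We call $u$ an \emph{entropy solution of \eqref{eGeneral}} if each $U^i$ is tame and is an entropy solution with coefficient $a^i$.
\end{definition}

For smooth $a$, \eqref{eEntropy} is Kruzhkov's condition \cite{Kr}. Classical solutions of \eqref{eGeneral} are entropy solutions. For \eqref{eParticle}, the definition says that $u^i$ jumps downward at a shock, and that the shock moves by $\frac12(\bar u_-+\bar u_+)\,dt+\sqrt{2\nu}\,dW^i$.

\begin{remark*}
Without noise no stable theory exists. Take \eqref{eParticle} with $N=2$ and $\nu=0$. Let $\psi,\tilde\psi$ rise smoothly from $0$ to $1$ on $[0,\eps]$ and $[\eps,2\eps]$ respectively, and return to $0$ in one fixed way on $[\frac14,\frac34]$. The data $(\psi,\tilde\psi)$ and $(\tilde\psi,\psi)$ are bounded in $BV$ and $O(\eps)$ apart in $L^1$. Both solutions are smooth for a time independent of $\eps$, and have the same $\bar u$, which opens into a fan of width $t$. In the fan $u^1-u^2=\pm2\min(\bar u,1-\bar u)$, with opposite signs for the two solutions. Their distance is thus of order $t$, however small $\eps$ is.
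\end{remark*}

\section{Global existence and uniqueness}\label{sMain}

This section is entirely deterministic.

\begin{theorem}\label{tMain}
Let $\lambda^i\in C^\infty(\R^N)$, and suppose $w^{ij}$ is transversal for all $i\ne j$. For every $u_0\in BV(\T;\R^N)$ and every $T$, the system \eqref{eGeneral} has exactly one entropy solution on $[0,T]$ with initial data $u_0$. It has the following properties.
\begin{enumerate}
\item[(i)] $\ran u^i_t$ and $\TV(u^i_t)$ are non-increasing in $t$.
\item[(ii)] Any two solutions satisfy $\sup_{t\le T}\|u_t-\tilde u_t\|_{L^1}\le C\|u_0-\tilde u_0\|_{L^1}$, where $C$ depends only on $T$, $w$, $\lambda$ and a bound on the $BV$ norms of the data.
\item[(iii)] Let $\eps^i_n>0$ tend to $0$, let $w_n\to w$ uniformly, and let $u_{0,n}$ be smooth, bounded in $BV$ and convergent to $u_0$ in $L^1$. Then the solutions of
\begin{equation}\label{eViscous}
\del_tU^i_n+a^i_n(t,x,U^i_n)\,\del_xU^i_n=\eps^i_n\,\del_x^2U^i_n,
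\end{equation}
with data $u_{0,n}$ and with $a^i_n$ built from $U_n$ and $w_n$, converge to $U$ in $C([0,T];L^1)$.
\item[(iv)] If $|\lambda^i|\le\Lambda$ on $\prod_j\ran u^j_s$, there is a signed measure $\sigma^i$ on $\Lambda$-Lipschitz curves, of total mass $0$ and total variation at most $\TV(u^i_s)$, such that
\[
\del_xU^i_t=\int\delta_{\xi_t}\,\sigma^i(d\xi)\qquad\text{for }t\ge s.
\]
\end{enumerate}
\end{theorem}

By (iii), $u_t$ is a measurable function of $w|_{[0,t]}$, so the solution is adapted when $w$ is random. Adaptedness is not needed for uniqueness.

The proof rests on two lemmas. The first is a version of Kruzhkov's comparison inequality, and is proved in Appendix~\ref{aKato}.

\begin{lemma}\label{lKato}
Let $U,\tilde U$ be entropy solutions with coefficients $a,\tilde a$. Suppose that, for all $v$ in an interval containing their values,
\[
|a|\le\Lambda,\qquad |a-\tilde a|\le e(t,x),\qquad |\del_xa(t,\cdot,v)|\le\alpha_t,
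\]
where $e$ is bounded and the measures $\alpha_t$ have bounded mass. Suppose also that for almost every $t$ no atom of $\alpha_t$ is a jump point of $U_t$ or $\tilde U_t$. Then $z=|U-\tilde U|$ satisfies
\[
\del_tz+\del_xq\le z\,\alpha_t+e\,|\del_x\tilde U_t|\qquad\text{for some }q\text{ with }|q|\le\Lambda z.
\]
\end{lemma}

The second lemma bounds the amount of $z$ that a wave of another family can meet.

\begin{lemma}\label{lCrossing}
Let $I=[t_0,t_1]$, and let $0\le z\in C(I;L^1)$ have uniformly bounded variation. Suppose $\del_tz+\del_xq\le F$, where $|q|\le\Lambda z$ and $F$ is a non-negative measure on $I\times\T$ of finite mass $|F|$. Then for every continuous $w$ and every $\Lambda$-Lipschitz $\xi$,
\[
\int_Iz^*(t,\xi_t+w_t)\,dt\le K_w(I,2\Lambda)\bigl(\|z_{t_0}\|_{L^1}+|F|\bigr),
\]
where $z^*$ is the mean of the left and right limits of $z$ in $x$.
\end{lemma}

\begin{proof}
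Put $f(t,x)=\rho_\delta(w_t+\xi_t-x)$ and
\[
\phi(t,x)=\sup\Bigl\{\int_t^{t_1}f(r,\gamma_r)\,dr:\ \gamma\text{ is $\Lambda$-Lipschitz},\ \gamma_t=x\Bigr\}.
\]
Then $\phi$ is Lipschitz, $\phi(t_1,\cdot)=0$, and $0\le\phi\le K_w(I,2\Lambda)$. Using curves that begin with a short segment of slope $\pm\Lambda$, we find $\del_t\phi+\Lambda|\del_x\phi|\le-f$ wherever $\phi$ is differentiable. Testing the inequality for $z$ with $\phi$ gives
\[
\iint zf\le-\iint(z\,\del_t\phi+q\,\del_x\phi)\le\int z_{t_0}\,\phi(t_0,\cdot)+\int\phi\,dF.
\]
Now send $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tMain}]
\emph{Stability.} Let $u,\tilde u$ be entropy solutions. Choose $\pi^i,\mu^i$ so that \eqref{eTame} holds for both $U^i$ and $\tilde U^i$, and let $V$ be the total mass of $\sum_i\pi^i$. Let $\Lambda$ bound the speeds of the curves, and also $|\lambda^i|$ on a cube containing the values of $u$ and $\tilde u$. Let $L$ bound $|\nabla\lambda^i|$ on this cube.

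By Lemmas~\ref{lAtoms} and~\ref{lKato}, $z^i=|U^i-\tilde U^i|$ satisfies
\[
\del_tz^i+\del_xq^i\le F^i:=L\sum_{j\ne i}\bigl(z^i\,\tau^{ij}\mu^j+(\tau^{ij}z^j)\,\mu^i\bigr),\qquad|q^i|\le\Lambda z^i.
\]
Let $Z(t)=\sum_i\|z^i_t\|_{L^1}$, and let $M$ be the mass of $\sum_iF^i$ on $I\times\T$, where $I=[t_0,t_1]$. It is finite because the $z^i$ are bounded. Write $K=\max_{i\ne j}K_{w^{ij}}(I,2\Lambda)$. Lemmas~\ref{lAtoms} and~\ref{lCrossing} give
\begin{equation}\label{eAbsorb}
M=2L\sum_{i\ne j}\int\!\!\int_I(z^i)^*(t,\xi_t+w^{ji}_t)\,dt\,\pi^j(d\xi)\le2LVK\,\bigl(Z(t_0)+M\bigr).
\end{equation}
By transversality, $2LVK\le\frac12$ for all sufficiently short $I\subset[0,T]$. Then $M\le Z(t_0)$, and so $Z(t)\le Z(t_0)+M\le2Z(t_0)$ on $I$. Iterating proves uniqueness. It also proves (ii), once (i) and (iv) are known.\smallskip

\emph{Compactness.} The system \eqref{eViscous} is semilinear parabolic. The maximum principle keeps each $U^i_n$ in its initial range, so $|a^i_n|\le\Lambda$ for some $\Lambda$ independent of $n$. The equation is linear in $\del_xU^i_n$, so Duhamel's formula gives a global solution, smooth in $x$ and $C^1$ in $t$.

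Write $u^i_{0,n}$ as a difference of two non-decreasing functions on $\R$, each increasing by $\frac12\TV(u^i_{0,n})$ per period. Let $P^i_n,Q^i_n$ solve the linear equation \eqref{eViscous}, with the coefficient $a^i_n(t,x,U^i_n)$ held fixed, from these two functions. Then $U^i_n=P^i_n-Q^i_n$. Both functions remain non-decreasing, with the same increment per period, and
\[
|\del_tP^i_n-\eps^i_n\del_x^2P^i_n|\le\Lambda\,\del_xP^i_n,
\]
and likewise for $Q^i_n$. They are bounded in $BV_{\rm loc}$, and their time derivatives are bounded in a negative Sobolev space. Along a subsequence they converge in $C([0,T];L^1_{\rm loc})$ to limits $P^i,Q^i$. Put $U^i=P^i-Q^i$.

In the limit $|\del_tP^i|\le\Lambda\del_xP^i$. Thus $P^i(t,x+\Lambda t)$ is non-decreasing in $t$ and $P^i(t,x-\Lambda t)$ is non-increasing. Let $c$ be the increment of $P^i$ per period. If $c>0$, the level curves $\xi^p_t=\inf\{x:P^i(t,x)>p\}$ are therefore $\Lambda$-Lipschitz, and
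\[
\del_xP^i_t=\int_0^c\delta_{\xi^p_t}\,dp\quad\text{on }\T.
\]
The same holds for $Q^i$. Hence $U^i$ is tame, with $\mu^i=\del_xP^i+\del_xQ^i$.\smallskip

\emph{The entropy inequality.} With $\chi_n=\one_{\{U^i_n>v\}}$, equation \eqref{eViscous} gives
\[
\del_t\eta(U^i_n)+\int\eta'(v)\,a^i_n\,\del_x\chi_n\,dv\le\eps^i_n\del_x^2\eta(U^i_n).
\]
Only the integral needs attention. Let $E_t$ be the countable set of atoms of the measures $\tau^{ij}\mu^j_t$, $j\ne i$. By Lemma~\ref{lAtoms}, $\mu^i_t(E_t)=0$ for almost every $t$. Fix such a $t$.

If monotone functions $f_n$ converge to $f$ in $L^1_{\rm loc}$, and $x_n$ tends to a continuity point $x$ of $f$, then $f_n(x_n)\to f(x)$. Hence
\begin{equation}\label{eContConv}
a^i_n(t,x_n,v_n)\to a^i(t,x,v)\quad\text{whenever }(x_n,v_n)\to(x,v)\text{ and }x\notin E_t.
\end{equation}
The measures $\del_x\chi_n\,dv$ on $\T\times\R$ converge weakly to $\del_x\chi\,dv$. The $x$-marginals of their positive and negative parts are at most $\del_xP^i_n+\del_xQ^i_n$, which converges weakly to $\mu^i_t$. So no weak limit of these parts charges $E_t\times\R$. Together with \eqref{eContConv}, this shows that $a^i_n\,\del_x\chi_n\,dv\to a^i\,\del_x\chi\,dv$ weakly. Dominated convergence in $t$ now gives \eqref{eEntropy}.

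This proves existence. By uniqueness the whole sequence converges, which is (iii). Choosing $u_{0,n}$ to be mollifications of $u_0$ gives $\ran u^i_t\subset\ran u^i_0$, $\TV(u^i_t)\le\TV(u^i_0)$, and (iv) for $s=0$. Uniqueness allows us to restart the construction at any time $s$, which gives (i) and (iv).
\end{proof}

The same estimate shows that shocks come only from the action of a component on itself.

\begin{corollary}
If in addition $\lambda^i$ does not depend on $u^i$ for each $i$, then solutions with $C^1$ data remain $C^1$ in $x$ for all time. In particular, for $N\ge2$ the system \eqref{eParticle} almost surely never shocks if $\bar u$ is replaced in the $i^\text{th}$ equation by $\frac1{N-1}\sum_{j\ne i}u^j$.
\end{corollary}

\begin{proof}
The usual iteration along characteristics gives a $C^1$ solution of \eqref{eFrame}, which persists while $\del_xU$ is bounded. It coincides with the entropy solution. Along an $i$-characteristic $\gamma$, the derivative $p=\del_xU^i$ satisfies
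\[
|\dot p|\le L|p|\sum_{j\ne i}|\del_xU^j_t|(\gamma_t+w^{ij}_t).
\]
Mollifying the formula in (iv) shows that the time integral of the $j^\text{th}$ summand is at most $K_{w^{ij}}([0,T],2\Lambda)\TV(u^j_0)$. Gronwall's lemma bounds $p$.
\end{proof}

\section{Convergence as $N\to\infty$}\label{sN}

For the rest of the paper $u_0\in BV(\T)$ is scalar, and $u^1,\dots,u^N$ is the entropy solution of \eqref{eParticle} with $u^i_0=u_0$. It exists almost surely by Proposition~\ref{pTransversal} and Theorem~\ref{tMain}.

\begin{theorem}\label{tN}
Let $u$ solve \eqref{eBurgers} with initial data $u_0$. There are constants $C$, depending only on $\|u_0\|_{BV}$, and $C_\nu$, depending also on $\nu$, such that
\begin{align}
\label{eRateA}\sup_{t\ge0}\E\|\bar u_t-u_t\|_{L^2}^2&\le C_\nu N^{-1}&&\text{for all }\nu>0,\\
\label{eRateB}\sup_{t\ge0}\E\|\bar u_t-u_t\|_{L^2}^2&\le CN^{-1/3}&&\text{for all }\nu\in(0,1].
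\end{align}
\end{theorem}

The starting point is that the average obeys a conservation law even after shocks form, although the individual copies do not.

\begin{lemma}\label{lSPDE}
In the sense of distributions in $x$,
\begin{equation}\label{eSPDE}
d\bar u+\bigl[\tfrac12\del_x(\bar u^2)-\nu\del_x^2\bar u\bigr]dt=dM,\qquad dM=-\frac{\sqrt{2\nu}}N\sum_{i=1}^N\del_xu^i\,dW^i.
\end{equation}
In particular $\int\bar u_t=\int u_0$.
\end{lemma}

\begin{proof}
Taking $\eta(v)=\pm v$ in \eqref{eEntropy} gives
\[
\del_tU^i+\frac1{2N}\del_x(U^i)^2+\frac1N\sum_{j\ne i}(\tau^{ij}U^j)\,\del_xU^i=0.
\]
So the Fourier coefficients $\hat U^i(k)$, $k\in2\pi\Z$, are adapted and Lipschitz in time. Apply It\^o's formula to $\hat u^i(k)=e^{-\mathrm{i}kw^i}\hat U^i(k)$ and average over $i$. By Lemma~\ref{lAtoms}, $u^j\del_xu^i+u^i\del_xu^j=\del_x(u^iu^j)$ for $i\ne j$ and almost every $t$. Hence the nonlinear terms add up to $\frac12\del_x(\bar u^2)$.
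\end{proof}

\begin{proof}[Proof of Theorem~\ref{tN}]
Define a mean zero field $\zeta$ by
\[
\hat\zeta_t(k)=\int_0^te^{-(\nu k^2+|k|)(t-s)}\,d\hat M_s(k).
\]
The extra damping $|k|$ is what makes the estimates uniform in $\nu$. Since $|k\hat u^i(k)|\le\TV(u_0)$,
\begin{equation}\label{eZeta}
\E|\hat\zeta_t(k)|^2\le\frac{C\nu}{N(\nu k^2+|k|)}\qquad(k\ne0).
\end{equation}
Let $r=\bar u-u-\zeta$ and $c=\frac12(\bar u+u)$, so that $|c|\le\|u_0\|_{L^\infty}$. Write $|\del_x|=\del_x\mathcal H$, with $\mathcal H$ the Hilbert transform. By \eqref{eSPDE}, $r$ has a periodic primitive $R$ satisfying
\begin{equation}\label{eR}
\del_tR+c\,\del_xR-\nu\del_x^2R=F:=\mathcal H\zeta-c\,\zeta,\qquad R_0=0.
\end{equation}

Let $\mathcal P_{s,t}$ be the solution operator of the left side, which is a contraction on $L^\infty$. For unit diffusivity and bounded measurable drift, the fundamental solution has Gaussian upper and lower bounds up to time $1$, with constants depending only on the size of the drift \cite{Ar}. This gives the deterministic bounds
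\begin{align}
\label{ePA}\osc\mathcal P_{s,t}f&\le C_\nu(t-s)^{-1/4}e^{-(t-s)/C_\nu}\|f\|_{L^2},\\
\label{ePB}\|\mathcal P_{s,t}f\|_{L^\infty}&\le C\nu^{-1/2}\Bigl(1+\Bigl(\frac\nu{t-s}\Bigr)^{1/4}\Bigr)\|f\|_{L^2}\qquad(\nu\le1).
\end{align}
For \eqref{ePB} we rescaled both $x$ and $t$ by $\nu$, which leaves the size of the drift unchanged.

By \eqref{eZeta}, $\E\|\zeta_t\|_{L^2}^2+\E\|F_t\|_{L^2}^2\le C/N$. Duhamel's formula and \eqref{ePA} then give $\E(\osc R_t)^2\le C_\nu/N$ for all $t$. From \eqref{eR} and an integration by parts,
\[
\tfrac12\del_t\|r\|_{L^2}^2+\nu\|\del_xr\|_{L^2}^2\le\bigl(C\|r\|_{L^2}+\|F\|_{L^2}\bigr)\|\del_xr\|_{L^2},\qquad\|r\|_{L^2}^2\le\osc R\;\|\del_xr\|_{L^2}.
\]
Young's inequality yields $\del_t\|r\|_{L^2}^2+\|r\|_{L^2}^2\le C_\nu\bigl((\osc R)^2+\|F\|_{L^2}^2\bigr)$, and \eqref{eRateA} follows.

Now let $\nu\le1$. By \eqref{eZeta},
\[
\sum_{0<|k|\le1/\nu}\E|\hat\zeta_t(k)|\le\frac C{\sqrt N},\qquad
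\sum_{|k|>1/\nu}\E|\hat\zeta_t(k)|^2\le\frac{C\nu}N,\qquad
\sum_{k\ne0}\frac{\E|\hat\zeta_t(k)|}{|k|}\le\frac C{\sqrt N}.
\]
In Duhamel's formula, use the $L^\infty$ contraction for the part of $F$ coming from the low modes of $\zeta$, and \eqref{ePB} for the rest. This gives $\E\|R_t\|_{L^\infty}\le C(1+t)N^{-1/2}$. The third sum bounds a primitive of $\zeta$ in $L^\infty$. Any periodic primitive $G$ of a function $f$ satisfies $\|f\|_{L^2}^2\le\|G\|_{L^\infty}\TV(f)$, so
\begin{equation}\label{eFinite}
\E\|\bar u_t-u_t\|_{L^2}^2\le C(1+t)N^{-1/2}.
\end{equation}

This proves \eqref{eRateB} for $t\le T:=N^{1/6}$. For $t>T$, let $\tilde u$ solve \eqref{eBurgers} starting from $\bar u_{t-T}$ at time $t-T$. The proof of \eqref{eFinite} gives $\E\|\bar u_t-\tilde u_t\|_{L^2}^2\le CN^{-1/3}$. By Oleinik's inequality, $\del_x\tilde u_t$ and $\del_xu_t$ are at most $1/T$. These two functions have the same mean, so $\|\tilde u_t-u_t\|_{L^2}^2\le4T^{-2}=4N^{-1/3}$.
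\end{proof}

\begin{remark*}
The rate in \eqref{eRateA} is optimal for every non-constant $u_0$. Pick $k\ne0$ with $\hat u_0(k)\ne0$. Then $|\hat u^i_t(k)|$ is bounded below for a time independent of $N$, so $\hat M_t(k)$ has $L^2(\Omega)$ norm of order $\sqrt{t/N}$. By \eqref{eSPDE} and \eqref{eRateA}, it differs from the $k^\text{th}$ coefficient of $\bar u_t-u_t$ by $O(t/\sqrt N)$.
\end{remark*}

\section{Convergence as $t\to\infty$}\label{sT}

In this section $N$ and $\nu$ are fixed, and constants may depend on them. A Galilean change of frame reduces matters to data of mean zero.

\begin{theorem}\label{tT}
Let $u_0\in BV(\T)$ be non-zero with mean zero. Almost surely there are non-empty closed sets $\Gamma^1,\dots,\Gamma^N\subsetneq\T$ such that, with $S^i=\frac12\del_x\dist(\cdot,\Gamma^i)^2$,
\begin{equation}\label{eProfile}
\lim_{t\to\infty}\Bigl\|t\,\bar u_t-\sum_{i=1}^NS^i\bigl(\cdot-\sqrt{2\nu}\,W^i_t\bigr)\Bigr\|_{L^2}=0.
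\end{equation}
Moreover every $u^i_t$ has a shock at all large times, and
\begin{equation}\label{eEnergy}
0<\liminf_{t\to\infty}t^2\|\bar u_t\|_{L^2}^2\le\limsup_{t\to\infty}t^2\|\bar u_t\|_{L^2}^2\le\frac{N^2}{12}.
\end{equation}
\end{theorem}

The function $S^i$ has slope $1$ on each gap of $\Gamma^i$, with a downward jump at the midpoint. For $N=1$ the theorem is the classical description of periodic solutions of the inviscid Burgers equation \cite{Lax}. We will show that each copy distorts the others by only a finite amount over all time.

Let $g$ be the periodic function equal to $\frac12-x$ on $[0,1)$, so that $g'=\delta_0-1$. We measure how evenly the paths cover $\T$ in two ways. Let $B(I,\Lambda)$ and $D(I,\Lambda)$ be the least constants such that
\[
\Bigl|\int_Ig(w^{ij}_t+\gamma_t)\,dt\Bigr|\le B,\qquad
\Bigl|\int_Jf(w^{ij}_t+\gamma_t)\,dt-|J|\int_\T f\Bigr|\le D\,\|f\|_{L^1}
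\]
for all $i\ne j$, all $\Lambda$-Lipschitz $\gamma$, all intervals $J\subset I$ and all bounded Borel $f$. Both are finite for bounded $I$, and depend only on the increments of $w$ on $I$.

\begin{lemma}\label{lEqui}
\textup{(a)} For all $T$ and $\Lambda$, $B([0,T],\Lambda)\le1$ with positive probability.

\textup{(b)} There is $C_0$ such that for all $\eps\in(0,1)$, with probability at least $1-C_0\eps$,
\[
\eps\,D([0,8N/\eps],3\eps)\le C_0\,\eps^{1/8}.
\]
\end{lemma}

Lemma~\ref{lEqui} is proved in Appendix~\ref{aLocalTime}. We next set up a method of characteristics. Let $V_t=\frac1N\sum_j\TV(u^j_t)$, which is non-increasing. The means of the $u^j_t$ sum to zero, so
\begin{equation}\label{eSlow}
\Bigl|\frac1N\sum_jv^j\Bigr|\le V_t\qquad\text{whenever }v^j\in\ran u^j_t\text{ for all }j.
\end{equation}
Fix $i$, and write
\[
U=U^i,\qquad m_t=\int U_t,\qquad b=\frac1N\sum_{j\ne i}\tau^{ij}U^j.
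\]
Then $U$ is an entropy solution with coefficient $v/N+b$, and $b$ has mean $-m_t/N$.

Fix an interval $[s,t]$. Choose $b_\delta$, smooth in both variables, such that $b_\delta-\rho_\delta*b$ and its $x$-derivative are at most $\delta$ in absolute value. Suppose $I\subset[s,t]$ is an interval on which $V\le\eps$. By \eqref{eSlow} and Theorem~\ref{tMain}(iv), for $r\in I$,
\[
b(r,x)+\frac{m_r}N=\frac1N\sum_{j\ne i}\int g(x+w^{ij}_r-\xi_r)\,\sigma^j(d\xi),
\]
where the curves $\xi$ are $\eps$-Lipschitz. The $\sigma^j$ have mass zero, and their total variations sum to at most $N\eps$. Use $f=\rho_\delta$ and $f=\rho_\delta*g$ in the definition of $D$. For every $2\eps$-Lipschitz $\gamma$ and every interval $J\subset I$, this gives
\begin{equation}\label{eDistortion}
\Bigl|\int_J\del_xb_\delta(r,\gamma_r)\,dr\Bigr|,\ \ \Bigl|\int_J\Bigl(b_\delta(r,\gamma_r)+\frac{m_r}N\Bigr)dr\Bigr|\ \le\ \eps D(I,3\eps)+\delta|J|.
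\end{equation}
When $J=I$, the second bound also holds with $B$ in place of $D$.

Let $U^\delta$ be the Kruzhkov solution on $[s,t]$ with coefficient $v/N+b_\delta$ and data $\rho_\delta*U_s$. As in Section~\ref{sMain}, its range and total variation do not increase. We claim that
\begin{equation}\label{eApprox}
U^\delta\to U\quad\text{in }C([s,t];L^1).
\end{equation}
Indeed, Lemma~\ref{lKato} applies to $z=|U^\delta-U|$ with right side $z|\del_xb_\delta|+|b-b_\delta||\del_xU|$. The mass of the second term tends to $0$, by Lemma~\ref{lAtoms} and dominated convergence. In the first term,
\[
|\del_xb_\delta|\le\delta+\frac1N\sum_{j\ne i}\tau^{ij}(\rho_\delta*\mu^j).
\]
Each $\rho_\delta*\mu^j$ has the form \eqref{eTame}, with the same mass and speed as $\mu^j$. So this term is absorbed on short intervals as in \eqref{eAbsorb}, uniformly in $\delta$, and \eqref{eApprox} follows.

\begin{lemma}\label{lChar}
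Let $s=r_0<\dots<r_n=t$, let $\eps_k\ge V_{r_k}$ be positive, and set
\[
A=\sum_{k<n}\eps_kD([r_k,r_{k+1}],3\eps_k).
\]
There is a non-decreasing $Y\colon\R\to\R$, with $Y(x+1)=Y(x)+1$, such that for all $x<y$ in a set of full measure:
\begin{enumerate}
\item[(a)] $U_t(x)$ lies between the left and right limits of $U_s$ at $Y(x)$;
\item[(b)] for some $\theta_1,\theta_2\in[e^{-A},e^A]$,
\[
y-x=\theta_1\bigl(Y(y)-Y(x)\bigr)+\theta_2\,\frac{t-s}N\bigl(U_t(y)-U_t(x)\bigr).
\]
\end{enumerate}
Furthermore,
\begin{gather}
\label{eOleinik}\del_xU_t\le\frac{Ne^A}{t-s},\\
\label{eOsc}\osc U_t\le\frac N{t-s}\bigl(1+2V_0\,B([s,t],3V_0)\bigr),\\
\label{eIndicatrix}\TV(U_t)\le\int_{\ran U_t}\TV(\one_{\{U_s>v\}})\,dv.
\end{gather}
\end{lemma}

\begin{proof}
The function $U^\delta$ solves a scalar balance law with the smooth, strictly convex flux $v^2/(2N)+b_\delta v$ and the source $v\,\del_xb_\delta$. For such laws Dafermos \cite{Df} proved that minimal backward characteristics solve the classical characteristic equations, and do not cross. Thus from each $x$ there is a curve $\gamma^x$ on $[s,t]$ with
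\[
\gamma^x_t=x,\qquad\dot\gamma^x_r=\frac{v_\delta(x)}N+b_\delta(r,\gamma^x_r),\qquad v_\delta(x):=U^\delta_t(x-)=(\rho_\delta*U_s)(\gamma^x_s),
\]
and $\gamma^x_r$ is non-decreasing in $x$. By Helly's theorem and \eqref{eApprox}, along a subsequence $\gamma^x_s\to Y(x)$ for all $x$ and $v_\delta(x)\to U_t(x)$ for almost all $x$. This gives (a).

Take two such points $x<y$. Since $\ran U_t\subset\ran U_{r_k}$, the bound \eqref{eSlow} shows that $\gamma^x$ and $\gamma^y$ are $2\eps_k$-Lipschitz on $[r_k,r_{k+1}]$ for small $\delta$. Their difference $\Delta=\gamma^y-\gamma^x$ solves
\[
\dot\Delta=\frac{v_\delta(y)-v_\delta(x)}N+\beta\Delta,\qquad\beta_r=\int_0^1\del_xb_\delta(r,\gamma^x_r+\theta\Delta_r)\,d\theta.
\]
By \eqref{eDistortion}, $|\int_r^t\beta|\le A+\delta(t-s)$ for all $r\in[s,t]$. Solving this linear equation and sending $\delta\to0$ gives (b), and (b) implies \eqref{eOleinik}.

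If $y<x+1$ then $0\le\Delta\le1$. Integrate the equations for $\gamma^x$ and $\gamma^y$ over $[s,t]$ and subtract. The version of \eqref{eDistortion} with $B$, and with $\eps=V_0$, gives \eqref{eOsc}.

Finally let $\Pi$ be the nearest point projection of $\R$ onto $\ran U_t$. As $\gamma^x_s$ is monotone in $x$, we have $\TV(\Pi U^\delta_t)\le\TV(\Pi(\rho_\delta*U_s))$. The coarea formula gives $\TV(\Pi f)=\TV(f)-\TV(f-\Pi f)$. Lower semicontinuity of the variation therefore yields
\[
\TV(U_t)\le\limsup_{\delta\to0}\TV\bigl(\Pi(\rho_\delta*U_s)\bigr)\le\TV(\Pi U_s),
\]
which is \eqref{eIndicatrix}.
\end{proof}

Let $h_t$ be the periodic primitive of $(U_t-m_t)/N$ with minimum $0$. Let
\[
\Q_th(x)=\inf_y\Bigl(h(y)+\frac{|x-y|^2}{2t}\Bigr)
\]
be the Hopf-Lax semigroup. It preserves the minimum, and $\del_x\Q_th$ is the entropy solution of the inviscid Burgers equation with data $\del_xh$.

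\begin{lemma}\label{lHopf}
Suppose $V_s\le\eps$, $t-s\le8N/\eps$ and $\eps D([s,t],3\eps)\le A\le1$. Then
\[
\|h_t-\Q_{t-s}h_s\|_{L^\infty}\le CA\eps.
\]
\end{lemma}

\begin{proof}
Let $\Phi_r$ be the flow of $b_\delta+m_r/N$ started at time $s$. Its trajectories are $2\eps$-Lipschitz for small $\delta$. By \eqref{eDistortion}, both $|\Phi_r(x)-x|$ and $|\log\del_x\Phi_r|$ are at most $A+o(1)$ as $\delta\to0$. In particular
\[
\|U^\delta_r\circ\Phi_r-U^\delta_r\|_{L^1}\le CA\eps+o(1).
\]

Changing variables in \eqref{eEntropy} shows that $U^\delta\circ\Phi$ is an entropy solution with coefficient $(v-m_r)/(N\del_x\Phi_r)$. The function $U^0_r=m_s+N\del_x\Q_{r-s}h_s$ is an entropy solution with coefficient $(v-m_s)/N$. For $v\in\ran U_s$ these coefficients differ by at most $CA\eps+|m_r-m_s|+o(1)$.

Let $Z(r)=\|U_r-U^0_r\|_{L^1}$, so that $|m_r-m_s|\le Z(r)$. Apply Lemma~\ref{lKato} with $\alpha=0$ and send $\delta\to0$ to get
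\[
Z(r)\le CA\eps+C\eps\int_s^r\bigl(A\eps+Z(r')\bigr)\,dr'.
\]
Gronwall's lemma gives $Z(t)\le CA\eps$, and hence $\osc(h_t-\Q_{t-s}h_s)\le CA\eps$. Both functions have minimum $0$, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tT}]
\emph{The variation tends to zero.} Fix an integer $T$. By Lemma~\ref{lEqui}(a) and independence of increments, almost surely $B([nT,(n+1)T],3V_0)\le1$ for some $n$. By \eqref{eOsc}, $\osc u^i_t\le N(1+2V_0)/T$ at all later times. Thus $\osc u^i_t\to0$. Now \eqref{eIndicatrix} with $s=0$ shows that $V_t\to0$ almost surely, because the integrand there is integrable over $\R$.\smallskip

\emph{The distortion is summable.} Fix $\eps_0\in(0,1)$ with $C_0\eps_0^{1/8}\le\log2$, and let $s_0$ be the first positive integer at which $V\le\eps_0$. Define
\[
\eps_k=2^{-k}\eps_0,\qquad T_k=8N/\eps_k,\qquad s_{k+1}=s_k+T_k,\qquad A_k=C_0\eps_k^{1/8}.
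\]
By the strong Markov property and Lemma~\ref{lEqui}(b), with probability at least $1-2C_0\eps_0$,
\begin{equation}\label{eGood}
\eps_kD([s_k,s_{k+1}],3\eps_k)\le A_k\qquad\text{for all }k\ge0.
\end{equation}
As $\eps_0$ can be taken arbitrarily small, it suffices to prove the theorem on this event.

If $V_{s_k}\le\eps_k$, then \eqref{eOleinik} gives $\del_xU^i_{s_{k+1}}\le2N/T_k=\eps_k/4$ for each $i$. By periodicity, $V_{s_{k+1}}\le\eps_k/2$. Hence $V_{s_k}\le\eps_k$ for all $k$. We may now apply \eqref{eOleinik} across many intervals at once, and obtain
\begin{equation}\label{eSemiconcave}
\del_x^2h_t\le\frac{e^{CA_j}}{t-s_j}\qquad\text{for all }j\text{ and all }t>s_j.
\end{equation}

\emph{The profile.} Let $H_k=T_kh_{s_k}$. Take $j=\lfloor k/2\rfloor$ in \eqref{eSemiconcave} and note that $s_k-s_j=T_k-T_j$. For $k\ge1$ this gives $H_k''\le1+\eta_k$, with $\eta_k\geq0$ summable. In particular the $H_k$ are uniformly bounded and uniformly Lipschitz. By Lemma~\ref{lHopf},
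\begin{equation}\label{eRecursion}
\|H_{k+1}-2\Q_1H_k\|_{L^\infty}\le CA_k.
\end{equation}

If $H\ge0$ and $H''\le1$, then $(H')^2\le2H$, so $\sqrt{2H}$ is $1$-Lipschitz. Therefore
\[
2H(y)+|x-y|^2\ge\tfrac12\bigl(\sqrt{2H(y)}+|x-y|\bigr)^2\ge H(x),
\]
that is, $2\Q_1H\ge H$. Applying this to $H_k/(1+\eta_k)$ gives
\[
H_{k+1}\ge H_k-C(\eta_k+A_k).
\]
The sequence $H_k$ is thus increasing up to summable errors. So it converges uniformly to some $H_\infty$ with minimum $0$.

By \eqref{eRecursion}, $H_\infty=2\Q_1H_\infty$. Iterating, $H_\infty=2^n\Q_{2^n-1}H_\infty$ for all $n$. Sending $n\to\infty$ gives
\[
H_\infty=\tfrac12\dist(\cdot,\Gamma^i)^2,\qquad\Gamma^i=\{H_\infty=0\}.
\]

For $t=s_k+\theta T_k$ with $\theta\in[0,1]$, Lemma~\ref{lHopf} gives
\[
T_kh_t=\Q_\theta H_k+O(A_k)=\frac{H_\infty}{1+\theta}+o(1),
\]
while $t/T_k=1+\theta+o(1)$. So $th_t\to H_\infty$ uniformly. Since $t\del_xh_t$ is bounded in $BV$, it converges to $S^i$ in $L^2$. Restoring the index $i$, we have $\bar u_t=\sum_i\del_xh^i_t(\cdot-w^i_t)$, and \eqref{eProfile} follows.\smallskip

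\emph{Shocks persist.} Apply Lemma~\ref{lChar} on $[0,t]$, with the partition given by the points $s_k$. By \eqref{eGood}, $A$ is bounded independently of $t$. Since $u_0$ is periodic and non-constant, there are open intervals $J<J'$ within one period such that
\[
\inf_Ju_0-\sup_{J'}u_0=c_0>0.
\]
If $Y(x)\in J$ and $Y(y)\in J'$ for two points of the set in Lemma~\ref{lChar}, then (a) and (b) give $0<y-x\le e^A-e^{-A}c_0t/N$. This is impossible for large $t$. So $Y$ has a jump of size at least $\min(|J|,|J'|)$.

By (b), $t\del_xh_t$ then has a downward jump whose size is bounded below uniformly in large $t$. Its derivative is bounded above by \eqref{eSemiconcave}, so its $L^2$ norm is bounded below. Hence $S^i\ne0$ and $\Gamma^i\ne\T$.

Each $S^i$ thus has a downward jump and no upward jump, so no sum of translates of $S^1,\dots,S^N$ vanishes. Compactness of $\T^N$ gives the lower bound in \eqref{eEnergy}. The upper bound follows from $\|S^i\|_{L^2}^2\le1/12$.
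\end{proof}

\appendix
\section{Local times along Lipschitz curves}\label{aLocalTime}

Here we prove Proposition~\ref{pTransversal} and Lemma~\ref{lEqui}. We need a quantitative form of the result of \cite{BBu}, and obtain it from a deterministic lemma. Let $\ell_J$ be the occupation density of $w$ on $\T$ during an interval $J$, defined by $\int_Jf(w_t)\,dt=\int_\T f\ell_J$.

\begin{lemma}\label{lSewing}
Let $\alpha,\beta,\theta\in(0,1]$ satisfy $\kappa:=\alpha+\beta+\theta-1>0$. Let $I=[t_0,t_1]$ have length at most $1$, and suppose that for all intervals $J\subset I$,
\begin{equation}\label{eHolder}
\osc_Jw\le R|J|^\theta,\qquad|\ell_J(x)-\ell_J(y)|\le R|J|^\alpha|x-y|^\beta.
\end{equation}
If $\gamma$ is $\Lambda$-Lipschitz, then $w+\gamma$ has an occupation density $\ell^\gamma_I$, and
\begin{equation}\label{eSewing}
\|\ell^\gamma_I-\ell_I(\cdot-\gamma_{t_0})\|_{L^\infty}\le\|\ell_I\|_{L^\infty}\bigl(e^{C_\kappa R(R+\Lambda)\Lambda^\beta}-1\bigr).
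\end{equation}
\end{lemma}

\begin{proof}
Divide $I$ into $2^n$ intervals $J$ of length $h=2^{-n}|I|$, and let $\gamma^n$ equal $\gamma_{\inf J}$ on each $J$. The occupation density of $w+\gamma^n$ is $L_n(x)=\sum_J\ell_J(x-\gamma_{\inf J})$.

Each $J$ contributes at most $Rh^\alpha(\Lambda h)^\beta$ to $|L_{n+1}(x)-L_n(x)|$. It contributes nothing unless $w+\gamma^n$ comes within $\Lambda h$ of $x$ during $J$. In that case $w+\gamma^n$ stays within $(R+\Lambda)h^\theta$ of $x$ throughout $J$. The total time it spends there is at most $2(R+\Lambda)h^\theta\|L_n\|_{L^\infty}$, and dividing by $h$ bounds the number of contributing intervals. Thus
\[
\|L_{n+1}-L_n\|_{L^\infty}\le2R(R+\Lambda)\Lambda^\beta\,2^{-n\kappa}\,\|L_n\|_{L^\infty}.
\]
So $L_n$ converges uniformly, and the limit satisfies \eqref{eSewing}. Since $\gamma^n\to\gamma$ uniformly, the limit is the occupation density of $w+\gamma$.
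\end{proof}

\begin{proof}[Proof of Proposition~\ref{pTransversal}]
As $\ell_I$ has mean $|I|$, \eqref{eHolder} implies $\|\ell_I\|_{L^\infty}\le|I|+R|I|^\alpha$. By Lemma~\ref{lSewing}, a path is therefore transversal if it satisfies \eqref{eHolder}, with some $R$, on each interval $[n,n+1]$.

Let $w$ be a Brownian motion of variance $\sigma^2$, and $G$ a periodic primitive of $g$. Tanaka's formula on $J=[s,t]$ reads
\[
\frac{\sigma^2}2\bigl(\ell_J(x)-|J|\bigr)=G(w_t-x)-G(w_s-x)-\int_s^tg(w_r-x)\,dw_r.
\]
The Burkholder-Davis-Gundy inequality gives $\|\ell_J(x)-|J|\|_{L^p(\Omega)}\le C_p|J|^{1/2}$. For $x<y<x+1$ we have
\[
\int_J|g(w_r-x)-g(w_r-y)|^2\,dr\le2\int_x^y\ell_J+2|x-y|^2|J|,
\]
and the terms involving $G$ differ at $x$ and $y$ by at most $\min(|x-y|,|w_t-w_s|)$. A second use of the same inequality gives
\[
\|\ell_J(x)-\ell_J(y)\|_{L^p(\Omega)}\le C_p|x-y|^{1/2}\bigl(|J|^{1/4}+|J|^{1/2}\bigr).
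\]

Apply Kolmogorov's criterion, first in $x$ and then in time. On each unit interval, \eqref{eHolder} holds with $\alpha=\frac15$ and $\beta=\theta=\frac9{20}$, for a random $R$ with finite moments of all orders. Here $\kappa=\frac1{10}$, so the proposition is proved.
\end{proof}

Kolmogorov's criterion in $x$ also gives
\begin{equation}\label{eBlock}
\E\bigl\|\ell_J-|J|\bigr\|_{L^\infty}^p\le C_p|J|^{p/2}\qquad\text{for }|J|\ge1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lEqui}]
(a) Choose smooth periodic $f_-\le g\le f_+$ with $|\int f_\pm|\le1/(3T)$. Consider first the paths $w^i_t=c\,i\,t$, with $c$ large. Differentiate a periodic primitive of $f_\pm-\int f_\pm$ along $w^{ij}+\gamma$, whose speed is $c(i-j)+O(\Lambda)$. This gives
\[
\int_0^Tf_\pm(w^{ij}_t+\gamma_t)\,dt=T\int f_\pm+O(1/c),
\]
uniformly over $\Lambda$-Lipschitz $\gamma$. Fix $c$ so that the error is below $\frac13$. Since $f_\pm$ are Lipschitz, $B([0,T],\Lambda)\le1$ on a uniform neighbourhood of these paths. That neighbourhood has positive Wiener measure.

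(b) It suffices to treat one path $w=w^{ij}$. Let $R=\eps^{-1/50}$ and $n=\lceil\eps^{-1/2}\rceil$. Cover $[0,8N/\eps]$ by blocks $[kn,(k+1)n]$. By Chebyshev's inequality with high moments, the following hold with probability at least $1-C\eps$: the bounds \eqref{eHolder} hold with this $R$ on each unit interval of these blocks, and $\|\ell_J-n\|_{L^\infty}\le n^{3/4}$ for each block $J$.

Let $\gamma$ be $3\eps$-Lipschitz. On a unit interval, freezing $\gamma$ at its initial value changes the occupation density by at most $CR^3\eps^\beta$, by \eqref{eSewing}. Replacing that value by the value at the start of the block changes it by at most $R(3\eps n)^\beta$. Both errors are $O(\eps^{1/5})$.

Hence on a full block $J$,
\[
\|\ell^\gamma_J-n\|_{L^\infty}\le Cn\eps^{1/5}+n^{3/4}\le Cn\eps^{1/8}.
\]
On part of a block the occupation density is at most $CRn$. Any subinterval of $[0,8N/\eps]$ consists of full blocks and at most two partial ones. Therefore
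\[
D([0,8N/\eps],3\eps)\le C\eps^{-7/8}+CRn\le C\eps^{-7/8}.\qedhere
\]
\end{proof}

\section{The comparison inequality}\label{aKato}

\begin{proof}[Proof of Lemma~\ref{lKato}]
We use Kruzhkov's doubling of variables \cite{Kr}. By approximation, \eqref{eEntropy} holds for $\eta(v)=|v-k|$. Use it for $U(t,x)$ with $k=\tilde U(s,y)$, use it for $\tilde U(s,y)$ with $k=U(t,x)$, and add. Test with $\phi(t,x)\rho_\delta(x-y)\rho_{\delta'}(t-s)$, where $\phi\ge0$.

First send $\delta'\to0$. This is justified by dominated convergence. Indeed, for each $t$ and all but countably many $v$, the functions $\chi(s,\cdot,v)$ and $\tilde\chi(s,\cdot,v)$ are $L^1$-continuous at $s=t$. Put
\[
\zeta=|\chi(t,x,v)-\tilde\chi(t,y,v)|=\chi+\tilde\chi-2\chi\tilde\chi.
\]
Since $\operatorname{sgn}(v-\tilde U)=1-2\tilde\chi$ for $v\ne\tilde U$, we obtain
\[
\del_t|U_t(x)-\tilde U_t(y)|+\int\bigl[a(t,x,v)\,\del_x\zeta+\tilde a(t,y,v)\,\del_y\zeta\bigr]\,dv\le0
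\]
when tested with $\phi(t,x)\rho_\delta(x-y)$.

For almost every $(t,v)$, the functions $a$ and $\chi$ have no common jump in $x$. By the Leibniz rule the bracket equals
\[
(\del_x+\del_y)(a\zeta)-\zeta\,\del_xa+\bigl(\tilde a(t,y,v)-a(t,x,v)\bigr)\del_y\zeta.
\]
Now send $\delta\to0$. The operator $\del_x+\del_y$ annihilates $\rho_\delta(x-y)$. So the first term tends to $\del_xq$, where $q=\int a\,|\chi-\tilde\chi|\,dv$ satisfies $|q|\le\Lambda z$.

The second term, integrated in $v$, is bounded by $|U_t(x)-\tilde U_t(y)|\,\alpha_t(dx)\,dy$. In the limit this gives $z\,\alpha_t$, because $U_t$ and $\tilde U_t$ are continuous $\alpha_t$-almost everywhere.

In the third term $|\del_y\zeta|=|\del_y\tilde\chi|$, and $a$ is continuous in $x$ at $|\del_y\tilde U_t|$-almost every point. By the coarea formula its limit is bounded by $e\,|\del_x\tilde U_t|$. This completes the proof.
\end{proof}

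\end{document}
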